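\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\def\E{\mathbb{E}}
\def\Prob{\mathbb{P}}
\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\def\1{\mathbf{1}}
\def\Gdb{G_{n,d}^{\mathrm{bip}}}
\def\cA{\mathcal{A}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cQ{\mathcal{Q}}
\DeclareMathOperator{\Var}{Var}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}

\title{The algorithmic threshold for balanced independent sets\\ in random bipartite graphs, beyond first order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of finding a large independent set with a prescribed proportion $\gamma\le 1/2$ of its vertices on one side of a random bipartite graph of average degree $d$. Perkins and Wang showed that local and low-degree algorithms reach density $(1+o_d(1))\frac{\log d}{2\gamma d}$ and no more, and that a $1$-local algorithm is optimal to this order. We determine the next two terms of the threshold. For $\gamma=1/2$ it is
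\[
\frac1d\Big(\log d+\tfrac12(\log\log d)^2-\log\log d\cdot\log\log\log d+O(\log\log d)\Big).
\]
For $\gamma<1/2$ it is $\frac{1}{2\gamma d}(\log d-\log\log d+c_\gamma+o_d(1))$ with an explicit constant $c_\gamma$. A degree-greedy local algorithm attains both values, and the $1$-local algorithm attains neither.

Above the threshold, every algorithm of average sensitivity $o(n)$ succeeds with probability $o(1)$. This includes normalized polynomials of degree $o(n)$. The main step shows that such an algorithm produces a highly branching tree of solutions, without any Lipschitz or concentration hypothesis.
\end{abstract}

\section{Introduction}

Independent sets in random graphs have been a test case for average-case complexity since Karp asked whether the greedy algorithm can be beaten~\cite{Karp}. In $G(n,d/n)$ with $d$ a large constant, the independence ratio is $(2+o_d(1))\log d/d$~\cite{Frieze}, and known efficient algorithms reach half of this. Local algorithms~\cite{GS,RV} and low-degree polynomials~\cite{GJW,Wein} provably stop at the same point, to first order in $d$.

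Perkins and Wang~\cite{PW} found the same gap in bipartite graphs once a balance constraint is imposed. Let $\Gdb$ be the random graph with sides $L,R$ of size $n$ in which each pair in $L\times R$ is an edge independently with probability $d/n$. The \emph{density} of a set $I$ is $|I|/2n$. For $\gamma\in(0,1/2]$, the set $I$ is \emph{$\gamma$-balanced} if $\big||I\cap L|-\gamma|I|\big|<1$. They proved that with high probability (whp) the largest $\gamma$-balanced independent set has density $(1+o_d(1))\frac{\log d}{2\gamma(1-\gamma)d}$, while the threshold for local and low-degree algorithms is $(1+o_d(1))\frac{\log d}{2\gamma d}$. The latter is attained by a $1$-local rule from~\cite{Chak}: take a random subset of $L$ and all of its non-neighbors in $R$.

This leaves two questions. The first is how far the $1$-local rule is from optimal, which a first-order statement cannot detect. The second concerns the strength of the low-degree bound. It only excludes polynomials of degree $D$ whose failure probability is at most $n^{-CD}$, so it says nothing about a linear function that succeeds $99\%$ of the time. We address both.

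\begin{Theorem}[informal]
Local algorithms find balanced independent sets in $\Gdb$ of density
\[
\frac{\log d+(\frac12+o_d(1))(\log\log d)^2}{d},
\]
and for $\gamma<1/2$ they find $\gamma$-balanced independent sets of density
\[
\frac{\log d-\log\log d+c_\gamma+o_d(1)}{2\gamma d}.
\]
Neither a local algorithm nor a polynomial of degree $o(n)$ improves on the constant $\frac12$ or the constant $c_\gamma$ with probability bounded away from zero.
\end{Theorem}

Thus the second term has a different sign and a different order at $\gamma=1/2$ than at any other $\gamma$.

\subsection{Local, low-degree and stable algorithms}

We use the first two classes exactly as in~\cite{PW}. In a \emph{local algorithm} the vertices carry independent uniform labels. Each vertex decides whether to join the output from its side and its labeled neighborhood of some constant radius, and the output must be independent on every input.

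A \emph{random polynomial of degree $D$} is a map $f:\{0,1\}^{L\times R}\to\R^{L\cup R}$ whose coordinates are polynomials of degree at most $D$ in the edge indicators, with coefficients independent of the graph. It is rounded as follows. Let $\tilde I$ consist of the vertices $v$ with $f_v\ge1$ that have no neighbor $v'$ with $f_{v'}\ge1$. Put $V_f^\eta=\tilde I$ if at most $\eta n$ vertices outside $\tilde I$ have $f_v>1/2$, and put $V_f^\eta=\varnothing$ otherwise.

\begin{Definition}[\cite{PW}, after \cite{Wein}]
A random polynomial $f$ $(n_L,n_R,\delta,\xi,\eta)$-optimizes the independent set problem in $\Gdb$ if $\E\|f\|_2^2\le\xi(n_L+n_R)$ and, with probability at least $1-\delta$, both $|V_f^\eta\cap L|\ge n_L$ and $|V_f^\eta\cap R|\ge n_R$.
\end{Definition}

Our impossibility result holds for a larger class, defined by a version of average sensitivity~\cite{VY}. Running time is not restricted.

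\begin{Definition}
Let $G\sim\Gdb$, and obtain $G'$ by resampling all edges at one uniformly random vertex of $L$. A randomized algorithm $\cA$ that outputs an independent set is \emph{stable} if $\E|\cA(G)\triangle\cA(G')|=o(n)$, where both runs use the same random seed.
\end{Definition}

An algorithm \emph{finds} a $\gamma$-balanced independent set of density $\alpha$ if its output contains one of at least that density. Let $\alpha^{\rm loc}_{d,\gamma}$ be the supremum of the densities that a local algorithm finds whp. This is the quantity $\hat\alpha_{d,\gamma}$ of~\cite{PW}. Let $\alpha^{\rm stab}_{d,\gamma}$ be the supremum of the densities that a stable algorithm finds with probability not tending to $0$.

\subsection{Main results}

Throughout we write
\[
\ell=\log d,\qquad \Lambda=\log\log d,\qquad \nu=n/d.
\]
For $\rho>1$ let $w=w(\rho)>0$ solve $(1+w)e^{-w}=1-1/\rho$, and set
\[
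\Gamma(\rho)=\frac{w^2}{2}+\int_0^{w}\frac{s^2}{e^s-1-s}\,ds .
\]
Given $\gamma\in(0,1/2]$, put $\rho=(1-\gamma)/\gamma$ and
\[
x_\gamma=\begin{cases}\ell+\frac12\Lambda^2-\Lambda\log\Lambda,&\gamma=1/2,\\[2pt]
\ell-\Lambda-\log\rho+\Gamma(\rho),&\gamma<1/2,\end{cases}
\qquad
\eps_\gamma=\begin{cases}\Lambda,&\gamma=1/2,\\[2pt] 1/\Lambda,&\gamma<1/2.\end{cases}
\]

\begin{Theorem}\label{thm:main}
Fix $\gamma\in(0,1/2]$. There is $C>0$ such that for all sufficiently large $d$,
\[
\frac{x_\gamma-C\eps_\gamma}{2\gamma d}\le\alpha^{\rm loc}_{d,\gamma}\le\alpha^{\rm stab}_{d,\gamma}\le\frac{x_\gamma+C\eps_\gamma}{2\gamma d}.
\]
\end{Theorem}

For the $1$-local rule, the numerator is the solution of $de^{-x}=\rho x$, which is $\ell-\Lambda-\log\rho+o_d(1)$. It falls short of $x_\gamma$ by about $\Gamma(\rho)>0$ when $\gamma<1/2$, and by about $\Lambda^2/2$ when $\gamma=1/2$.

The same threshold holds for polynomials, up to linear degree.

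\begin{Theorem}\label{thm:lowdeg}
Fix $\gamma\in(0,1/2]$. There is $C>0$ such that the following hold for all sufficiently large $d$, with $x_\pm=x_\gamma\pm C\eps_\gamma$.
\begin{itemize}
\item For every $\eta>0$ there are constants $D,\xi$ such that some random polynomial of degree $D$ $(x_-\nu,\rho x_-\nu,o(1),\xi,\eta)$-optimizes the independent set problem in $\Gdb$.
\item For every $\delta<1$ there is $c>0$ such that, if $n$ is large, $\xi D\le cn$ and $\eta\le d^{-5}$, then no random polynomial of degree $D$ $(x_+\nu,\rho x_+\nu,\delta,\xi,\eta)$-optimizes it.
\end{itemize}
\end{Theorem}

The corresponding impossibility result in~\cite{PW} has $(1+\eps)\ell$ in place of $x_+$, and requires $\xi D=O(n/\log n)$ and $\delta\le\exp(-C\xi D\log n)$. It has since been extended to hypergraphs~\cite{DW}, and there is an analogue for online algorithms on dense bipartite graphs~\cite{DKM}. These results are also first-order. We know of no earlier determination of a lower-order term of the local or low-degree threshold, in either $\Gdb$ or $G(n,d/n)$.

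The proof in~\cite{PW} uses the overlap gap property (OGP) of Gamarnik and Sudan~\cite{GS}, in the form developed by Wein~\cite{Wein}, which follows an algorithm along a path of instances. We use a tree of solutions instead. This idea is the branching OGP of Huang and Sellke~\cite{HS1}, which applies to algorithms with concentrated overlaps, such as Lipschitz ones. In later work~\cite{HS2} they strengthened path arguments to give success probability $o(1)$ at degree $o(n)$, including for independent sets in $G(n,d/n)$, and asked whether the branching OGP can be strengthened in the same way. Sellke~\cite{Sellke} treated constant degree for pure spherical spin glasses by a reduction to Lipschitz algorithms.

Our proof has two new parts. Proposition~\ref{prop:trees} builds a branching tree from an arbitrary stable algorithm, which gives the strengthening asked for in~\cite{HS2} for the present problem. Proposition~\ref{prop:order} turns such a tree into an ordering of a single solution, along which the solution obeys nearly the same inequalities as one built online. A differential inequality then compares it with the greedy algorithm.

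\subsection{Future directions}

For $\gamma<1/2$, Theorem~\ref{thm:main} locates the threshold to within $o_d(1)/d$. We have not achieved this at $\gamma=1/2$, where a window of width $O(\log\log d)/d$ remains. It is natural to ask whether the curve $x=\Psi_\ell(y)$ defined below gives the answer to that precision there too. We also do not know whether $\alpha^{\rm loc}_{d,\gamma}=\alpha^{\rm stab}_{d,\gamma}$ for each fixed $d$. The conjecture of~\cite{PW} that no polynomial-time algorithm beats the first-order threshold remains open, and would imply $\mathrm P\ne\mathrm{NP}$.

\paragraph{Notation.}
The \emph{mass} of a vertex set $S$ is $\mu(S)=|S|/\nu$. For a function $g$ on vertices we write $\int_S g=\nu^{-1}\sum_{v\in S}g(v)$ and $\|g\|^2=\int g^2$. The neighborhood of $S$ is $N(S)$, and $\deg_S(v)=|N(v)\cap S|$. The degree $d$ is always a large constant, and $o(\cdot)$ refers to $n\to\infty$. Constants in $O(\cdot)$, $\Omega(\cdot)$ and $\Theta(\cdot)$ depend only on $\gamma$ unless a subscript says otherwise.

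\section{Local and low-degree algorithms on bipartite graphs}

In this section we prove the positive results. For $y>a>0$ define
\[
k_a(y)=y\,e^{-w(y/a)},\qquad \Psi_a(y)=\log(d/y)+\Gamma(y/a).
\]
Roughly, $k_a(y)$ is the point at which the lower tail of a $\mathrm{Pois}(y)$ variable has probability $e^{-a}$.

\begin{lemma}\label{lem:curve}
\begin{enumerate}
\item The function $k=k_a(y)$ satisfies $y-k+k\log(k/y)=a$ and $0<k_a'<1$, and $\Psi_a'=-1/k_a$.
\item We have $w(\rho)\ge\sqrt{2/\rho}$ and $\Psi_a(y)\ge\log\frac{d}{y-a}$. For $\rho\ge2$ we have $\Gamma(\rho)=O(\rho^{-1/2})$.
\item If $\rho-1=\Theta(\Lambda^2/\ell)$, then $w(\rho)=\Lambda-\log\Lambda+O(1)$ and $\Gamma(\rho)=\frac12\Lambda^2-\Lambda\log\Lambda+O(\Lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first identity restates the equation for $w$, and differentiating it gives $k_a'=(1-e^{-w})/w$. We have
\[
\frac{d\Gamma}{dw}=\frac{w(e^w-1)}{e^w-1-w},\qquad \frac{d\log\rho}{dw}=-\frac{w}{e^w-1-w}.
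\]
Hence $\Gamma'(\rho)=-(e^w-1)/\rho$, which gives $\Psi_a'$. Since $e^w\ge\rho/(\rho-1)$, integrating from infinity gives $\Gamma(\rho)\ge\log\frac{\rho}{\rho-1}$. Next, $1/\rho=1-(1+w)e^{-w}\le w^2/2$, with asymptotic equality as $w\to0$, and $\Gamma=O(w)$ for bounded $w$. Part 3 follows from $w-\log(1+w)=\Lambda-2\log\Lambda+O(1)$ and $\Gamma=w^2/2+O(1)$.
\end{proof}

\subsection{A degree-greedy local algorithm}

The algorithm repeatedly adds vertices of $L$ that have unusually few neighbors among the surviving vertices of $R$. Degree-greedy rules are classical~\cite{Wormald}, and a greedy algorithm for very unbalanced bicliques is analyzed to first order in~\cite{LPPV}.

\begin{Proposition}\label{prop:alg}
Let $a=\ell-3\Lambda$ and $\ell+\Lambda^2\le y<\ell^2$. There is a local algorithm whose output whp has mass at least $y$ in $R$ and at least $\Psi_a(y)-O\big(\ell^{-1/2}+\Lambda^2/k_a(y)\big)$ in $L$.
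\end{Proposition}

\begin{proof}
Let $b=1/\ell$ and $y_0=\ell^2$. While $y_{i-1}>y$, set
\[
m_i=\lceil k_a(y_{i-1})\rceil,\qquad y_i=y_{i-1}\exp(-bm_i/y_{i-1}).
\]
Let $T$ be the last index with $y_T>y$. We compare $Tb$ with
\[
\mathcal I=\int_y^{\ell^2}\frac{du}{k_a(u)}=\Psi_a(y)-(\ell-2\Lambda)-O(\ell^{-1/2})=O(\Lambda^2).
\]
We have $bm_i/2\le y_{i-1}-y_i\le bm_i$. So each of the first $T$ steps contributes at least $b/2$ to $\mathcal I$, and $T\le\ell^2/2$. Since $k_a'<1$, we have $k_a(u)+1\ge(1-b)m_i$ on $[y_i,y_{i-1}]$. So each of the $T+1$ steps contributes at most $b/(1-b)$ to $\int_y^{\ell^2}du/(k_a(u)+1)$. Therefore
\[
Tb\ge\mathcal I-O\big(\Lambda^2/\ell+\Lambda^2/k_a(y)\big).
\]

Use the labels to place each vertex of $L$ in group $0$ with probability $(\ell-2\Lambda)/d$, in group $i$ with probability $\ell^{-2}$ for each $1\le i\le T$, and otherwise in no group. Select all of group $0$. In round $i\ge1$, let $U_{i-1}$ be the set of vertices of $R$ with no selected neighbor. Each vertex of group $i$ with exactly $m_i$ neighbors in $U_{i-1}$ is selected independently with probability $b\ell^2/(d\pi_i)$, where $\pi_i=\Prob[\mathrm{Pois}(y_{i-1})=m_i]$. This is a valid probability, because Stirling's formula and Lemma~\ref{lem:curve} give $\pi_i\ge e^{-a}/(e\sqrt{m_i})\ge\ell^2/(ed)$. The output is the selected set together with $U_T$. It is independent, and the rule is local.

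We check by induction that $\mu(U_i)\to y_i$ in probability. This is clear for $i=0$. The edges at group $i$ are independent of $U_{i-1}$, so round $i$ selects mass $b+o(1)$ whp. The neighborhoods in $U_{i-1}$ of the selected vertices are independent uniform $m_i$-subsets. Each vertex of $U_{i-1}$ thus survives with probability $\exp(-bm_i/y_{i-1})+o(1)$, and the number of survivors is concentrated by bounded differences. The total selected mass is $\ell-2\Lambda+Tb+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, lower bound]
If $\gamma<1/2$, take $y=\rho\ell$. Then $k_a(y)=\Theta(\ell)$ and $\Psi_a(y)=x_\gamma+O(\Lambda/\ell)$. If $\gamma=1/2$, take $y=\ell+\Lambda^2$. Then $k_a(y)=\Theta(\Lambda)$ and $\Psi_a(y)=x_\gamma+O(\Lambda)$. In both cases $y\ge\rho x_\gamma$.
\end{proof}

\subsection{A constant-degree algorithm}

We simulate the local algorithm by truncated inclusion--exclusion, as in~\cite{Wein}.

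\begin{proof}[Proof of Theorem~\ref{thm:lowdeg}, part 1]
Let $s$ be the radius of the local algorithm and fix the labels. Let $g_v(H)\in\{0,1\}$ be the decision at $v$ when the edge set is $H$, and put
\[
c_v(H)=\sum_{H'\subseteq H}(-1)^{|H\setminus H'|}g_v(H'),\qquad f_v(G)=\sum_{|H|\le D}c_v(H)\,\1\{H\subseteq G\}.
\]
The coefficient $c_v(H)$ vanishes if some edge of $H$ lies outside the $s$-neighborhood of $v$ in $H$. Let $e_v$ be the number of edges in the $s$-neighborhood of $v$ in $G$. Then $f_v=g_v$ whenever $e_v\le D$, and always $|f_v|\le(2e_v+1)^D$. Every moment of $e_v$ is bounded uniformly in $n$, so a constant $\xi$ suffices. For any $\eta'>0$ and $D$ large, local convergence shows that whp at most $\eta'n$ vertices are within distance one of a vertex with $e_v>D$. Only these vertices can be lost or can count as rounding errors. Take $\eta'=\min\{\eta,d^{-2}\}$.
\end{proof}

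\section{Lower bounds against stable algorithms}

In Section~\ref{sec:forb} we define a forbidden structure and state that whp it does not occur. In Section~\ref{sec:stable} we show that a successful stable algorithm produces it. Section~\ref{sec:imposs} deduces the theorems.

\subsection{The forbidden structure}\label{sec:forb}

We place many correlated instances inside one graph. Split $L$ into $m$ \emph{blocks} whose sizes differ by at most one, where $m\to\infty$ and $m=o(n)$. For a constant $j\ge0$, let $L_j$ consist of $2^j$ copies of each block. Let $G_j$ be the random bipartite graph on $(L_j,R)$ with edge probability $d/n$. A \emph{region} is a union of copies of blocks, and an \emph{instance} is a region containing exactly one copy of each block. There are $e^{o(n)}$ regions. Each instance, together with $R$, induces a graph distributed as $\Gdb$.

Fix target masses $x,y$ with $x+y\le\ell^2$. An \emph{$s$-solution} is an independent set $I=X\cup Y$ such that $X$ lies in an instance, $Y\subseteq R$, $\mu(X)\in[x-s,x]$ and $\mu(Y)\in[y-s,y]$.

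\begin{Definition}\label{def:tree}
Consider a finite rooted tree with a probability distribution on the children of each internal node and an $s$-solution at each leaf. Let $I$ be the solution reached by the random walk from the root, and let $p_u=\E[\1_I\mid u]$ be its mean given that the walk visits $u$. This is an \emph{$(r,\kappa,s)$-tree} if
\begin{enumerate}
\item $\|p_u-p_{u'}\|\le r$ whenever $u'$ is a child of $u$;
\item $\Var\big(\int_I g\,\big|\,u\big)\le\kappa\|g\|^2(\ell^2-\|p_u\|^2)$ for every node $u$ and every function $g$.
\end{enumerate}
A \emph{spread $(r,\kappa)$-tree} in $G_j$ is an $(r,\kappa,r)$-tree with $\|p_{\rm root}\1_{L_j}\|\le r$.
\end{Definition}

The first condition says that the martingale $p_u$ takes small steps. The second says that no single direction carries much of its variance, which forces the tree to branch heavily. The following is proved in Section~\ref{sec:nonexist}.

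\begin{Proposition}\label{prop:forbidden}
Fix $\gamma\in(0,1/2]$. There is $C>0$ such that the following holds for large $d$, with $x=x_\gamma+C\eps_\gamma$, $y=\rho x$ and $r=\ell^{-27}$. For every $J$ there is $\kappa>0$ such that whp $G_J$ contains no spread $(r,\kappa)$-tree.
\end{Proposition}

\subsection{Stable algorithms}\label{sec:stable}

\begin{Proposition}\label{prop:trees}
Let $\cA$ be stable, and let $q_n$ be the probability that its output has mass at least $x$ in $L$ and at least $y$ in $R$. For a suitable choice of $m=m(n)$ the following holds. For every $r\in(0,1)$ there is $J$ such that, for every $\kappa\in(0,1)$, the graph $G_J$ contains a spread $(r,\kappa)$-tree with probability at least $q_n-o(1)$.
\end{Proposition}

The plan is to replace the output, again and again, by a nearby root vector of smallest norm. There are essentially only boundedly many such minimizers, so a weak form of stability survives each replacement. An entropy argument shows that the norm keeps dropping until the vector is small on the left side.

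Fix $r$ and $\kappa$. For an induced subgraph $G$ of some $G_j$, let $\cH_s(G)$ be the set of root vectors of $(r,\kappa,s)$-trees whose solutions lie in $G$. Vectors are extended by zero where necessary. The set $\cH_s(G)$ increases with $s$ and with $G$. If $G^-$ is obtained by deleting vertices of mass at most $s'$, then restriction maps $\cH_s(G)$ into $\cH_{s+s'}(G^-)$.

\begin{lemma}\label{lem:average}
For every $\eps>0$ there is $K(\eps)$, independent of $n$, with the following property. If $K(\eps)$ points $c_i\in\cH_s(G)$ have pairwise distances in $[\eps,r]$, then their convex hull contains some $\bar c\in\cH_s(G)$ with $\|\bar c\|^2\le\max_i\|c_i\|^2-\eps^2/4$.
\end{lemma}

\begin{proof}
Let $q=\lceil4/\kappa\rceil$. By Ramsey's theorem we may assume that the squared distances among $c_1,\dots,c_q$ all lie in $[a^2,(1+1/q)a^2]$ for some $a\ge\eps$. Their mean $\bar c$ satisfies
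\[
\frac1q\sum_i\|c_i\|^2-\|\bar c\|^2=\frac1{2q^2}\sum_{i,i'}\|c_i-c_{i'}\|^2\ge\frac{a^2}4 .
\]
The Gram matrix of the vectors $c_i-\bar c$ is $\frac12\Pi(a^2\mathrm{Id}-B)\Pi$, where $\Pi$ is the centering projection and the entries of $B$ lie in $[0,a^2/q]$. Its operator norm is at most $a^2$. Thus, for uniform $i\le q$, the variance of $\int gc_i$ is at most $a^2\|g\|^2/q\le\kappa\|g\|^2a^2/4$. Join the trees of $c_1,\dots,c_q$ under a new root with the uniform distribution. Condition 1 holds by convexity, and condition 2 by the law of total variance.
\end{proof}

A \emph{rule at level $j$} is a function $F$ of $G_j$ and an independent seed, whose value is either a vector indexed by $L_j\cup R$ or the failure symbol $\bot$. For a set $S$ of blocks, $G_j-S$ denotes $G_j$ with all copies of these blocks deleted.

\begin{Definition}
A rule $F$ is \emph{predictable} if for every $\eps>0$ there is $C_\eps$ such that the following holds for every fixed $M$ and all large $n$. Let $S$ be a uniformly random set of $M$ blocks. From $S$, $G_j-S$ and the seed one can compute a list of at most $C_\eps$ vectors, supported on $G_j-S$, such that
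\[
\Prob[F\ne\bot\text{ and no listed vector is within distance }\eps\text{ of }F]\le\eps .
\]
\end{Definition}

It is essential that $C_\eps$ does not depend on $M$. Put
\[
a=r/40,\qquad J=\lceil 8\ell^2/a^2\rceil+1,\qquad s_j=(j+1)r/(J+1).
\]
Split the copies of each block in $G_{j+1}$ into two halves. Each $\omega\in\{0,1\}^m$ selects one half for every block, and so defines a copy $G_{j+1}[\omega]$ of $G_j$. We identify $G_j$ with $G_{j+1}[0]$.

In the next two lemmas, $F$ is a predictable rule at level $j$ with values in $\cH_{s_j}(G_j)\cup\{\bot\}$. For $\theta\in[0,2]$ let
\[
\cK_\theta(G,z)=\{p\in\cH_{s_j+\theta s_0}(G):\ \|p-z\|\le(1+\theta)r/8\}.
\]
Add to the seed an independent uniform $\theta\in\{1/n,2/n,\dots,1\}$. Define a rule $F'$ at level $j+1$ as follows. If $F=\bot$ then $F'=\bot$. Otherwise $F'$ is a point of $\cK_\theta(G_{j+1},F)$ whose squared norm is within $1/n$ of the infimum over that set. In particular $F'\in\cH_{s_{j+1}}(G_{j+1})$.

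\begin{lemma}\label{lem:predict}
The rule $F'$ is predictable.
\end{lemma}

\begin{proof}
Fix $\eps>0$, and let $\eps'>0$ be small in terms of $\eps$ and $d$. Apply the predictability of $F$ with precision $\eps'r/20$. When $F\neq\bot$, let $\psi(\theta)$ be the infimum of $\|p\|^2$ over $\cK_\theta(G_{j+1},F)$. This is a nonincreasing function with values in $[0,\ell^2]$. By Markov's inequality, $\psi(\theta)-\psi(\theta+2\eps')\le\eps^2/100$ except with probability $O(\eps'\ell^2/\eps^2)$ over $\theta$.

Suppose that this holds and that $z$ is a listed vector within $\eps'r/20$ of $F$. Let $\cK=\cK_{\theta+\eps'}(G_{j+1}-S,z)$. The deleted vertices have mass $o(1)$, so the restriction of $F'$ to $G_{j+1}-S$ lies in $\cK$. Also $\cK\subseteq\cK_{\theta+2\eps'}(G_{j+1},F)$. Hence the restriction of $F'$ lies in
\[
\cK^*=\Big\{p\in\cK:\ \|p\|^2\le\inf_{p'\in\cK}\|p'\|^2+\eps^2/50\Big\}.
\]
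An $\eps/2$-separated subset of $\cK^*$ has fewer than $K(\eps/2)$ points, since otherwise Lemma~\ref{lem:average} gives a point of $\cK$ below the infimum. For each listed $z$, list a maximal such subset. The new list is computed from the permitted data, its length is bounded independently of $M$, and it contains a vector within $\eps/2+o(1)$ of $F'$.
\end{proof}

Write $F_\omega=F(G_{j+1}[\omega])$, always with the same seed. Call $\omega$ \emph{stuck} if $F_\omega\ne\bot$, $\|F_\omega\1_{L_{j+1}}\|>r$, and every $p\in\cK_0(G_{j+1},F_\omega)$ has $\|p\|^2>\|F_\omega\|^2-a^2/4$.

\begin{lemma}\label{lem:stuck}
The probability that $\omega=0$ is stuck tends to $0$.
\end{lemma}

\begin{proof}
By symmetry we may take $\omega$ uniform and independent of $W=(G_{j+1},\text{seed})$. Given $W$, choose a maximal $a$-separated subset $\mathcal N$ of $\{F_\omega:\omega\text{ stuck}\}$. A ball of radius $2a$ contains fewer than $K(a)$ points of $\mathcal N$. Otherwise, as $4a\le r/8$, Lemma~\ref{lem:average} would show that the point of largest norm among them does not come from a stuck $\omega$.

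Let $\pi$ be a nearest point of $\mathcal N$ to $F_\omega$ if $\omega$ is stuck, and let $\pi=0$ otherwise. Take $\eps\le a$ and a random set $S$ of $M$ blocks. By predictability, the data $(W,S,\omega_{S^c})$ determine at most $C_\eps K(a)+1$ candidates, which include $\pi$ with probability at least $1-\eps$. Given these data, $\pi$ takes at most $2^M$ values. Write $\mathrm H$ for entropy and $\mathrm I$ for mutual information. Since the bits $\omega_i$ are independent,
\[
\frac Mm\sum_{i=1}^m\mathrm I(\pi;\omega_i\mid W)\le\mathrm H(\pi\mid W,S,\omega_{S^c})\le\log2+\log(C_\eps K(a)+1)+\eps M\log2 .
\]
Divide by $M$ and let $n\to\infty$, then $M\to\infty$, then $\eps\to0$. We get $\frac1m\sum_i\mathrm I(\pi;\omega_i\mid W)\to0$.

On the other hand, a nonzero $\pi$ reveals much of $\omega$. Let $t_i$ be the squared norm of $\pi$ on half $0$ of block $i$, minus its squared norm on half $1$. Then $|t_i|=O_{d,j}(1/m)$. If $\omega$ is stuck, $\pi$ has norm at least $r-a$ on the selected halves and at most $a$ on the others. Hence $\sum_i(-1)^{\omega_i}t_i\ge r^2/2$. If $\omega$ is not stuck, this sum is zero. By Pinsker's inequality,
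\[
\frac{r^2}2\,\Prob[\omega\text{ is stuck}]\le\sum_i\E\big[(-1)^{\omega_i}t_i\big]\le O_{d,j}(1)\cdot\frac1m\sum_i\sqrt{\mathrm I(\pi;\omega_i\mid W)}\longrightarrow0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:trees}]
Let $\sigma_n=\E|\cA(G)\triangle\cA(G')|$ and $m=\lceil\sqrt{n(\sigma_n+1)}\rceil$. If $\cA$ succeeds on $G_0$, let $F_0$ be the indicator of the first $\lfloor x\nu\rfloor$ vertices of its output in $L$ and the first $\lfloor y\nu\rfloor$ in $R$. Otherwise let $F_0=\bot$. By the triangle inequality, resampling the edges at $M$ random blocks changes the output of $\cA$ in at most $Mn\sigma_n/m=o(n)$ vertices in expectation. Truncation at most doubles this. So $F_0$ is predictable: fill in the deleted blocks from an independent graph stored in the seed, run $\cA$, and list the truncated output restricted to $G_0-S$.

Define $F_{j+1}=F_j'$ for $j<J$. All these rules are predictable by Lemma~\ref{lem:predict}. By Lemma~\ref{lem:stuck}, with probability at least $q_n-o(1)$ we have $F_0\ne\bot$ and $\omega=0$ is stuck at no level. On this event, $\|F_j\1_{L_j}\|>r$ implies $\|F_{j+1}\|^2\le\|F_j\|^2-a^2/8$. Since $\|F_0\|^2\le\ell^2$, this cannot happen $J$ times. So some $F_j$ is the root vector of a spread tree in $G_j\subseteq G_J$.
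\end{proof}

\subsection{Proof of the impossibility results}\label{sec:imposs}

\begin{proof}[Proof of Theorem~\ref{thm:main}, upper bound]
Resampling the edges at $v$ changes the output of a local algorithm only within a constant distance of $v$ in $G$ or $G'$. So local algorithms are stable, and $\alpha^{\rm loc}_{d,\gamma}\le\alpha^{\rm stab}_{d,\gamma}$. Now take $x,y,r$ from Proposition~\ref{prop:forbidden} and any stable algorithm. Choose $J$ by Proposition~\ref{prop:trees} and then $\kappa$ by Proposition~\ref{prop:forbidden}. Together they give $q_n\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lowdeg}, part 2]
If the statement fails, then along a subsequence there are optimizing polynomials $f$ with $\xi D=o(n)$. Let $\theta$ be uniform on $(1/2,1)$ and $S(G)=\{v:f_v(G)\ge\theta\}$. Let $\cA(G)=S\setminus N(S\cap L)$, which is independent.

Expand $f$ in the orthonormal product basis for the edge indicators. Each basis function of degree at most $D$ involves at most $D$ vertices of $L$, so
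\[
\E\|f(G)-f(G')\|_2^2\le\frac{2D}{n}\,\E\|f\|_2^2\le4\xi D .
\]
Hence $\E|S(G)\triangle S(G')|\le2\,\E\|f(G)-f(G')\|_1=O(\sqrt{n\xi D})=o(n)$. The outputs of $\cA$ differ only on $S(G)\triangle S(G')$, its neighbors, and the neighbors of the resampled vertex. Degrees have bounded second moment, so $\cA$ is stable by Cauchy--Schwarz.

If $V_f^\eta\ne\varnothing$, then $S$ consists of $V_f^\eta$ and at most $\eta n$ further vertices. Whp $\sum_{v\in L}\deg(v)^2\le2d^2n$, and then $\cA(G)$ misses at most $dn\sqrt{2\eta}$ vertices of $V_f^\eta$. Their mass is $O(d^{-1/2})$. For a large enough $C$ this contradicts Theorem~\ref{thm:main}.
\end{proof}

\section{Non-existence of the forbidden structure}\label{sec:nonexist}

Here we prove Proposition~\ref{prop:forbidden}. Fix $J$, and put $r=\ell^{-27}$ and $\ell'=\ell+26\Lambda$.

\subsection{Two properties of the random graph}

For a function $\phi\ge0$ on one side of $G_J$ and a vertex $v$ on the other side, which we call the \emph{tested} side, let
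\[
Z_v(\phi)=e^{\int(1-\phi)}\prod_{v'\sim v}\phi(v').
\]
For fixed $\phi$ these variables are independent and have mean at most $1$. Put $A=d\ell^2$ if the tested side is $L_J$, and $A=d\ell^{-24}$ if it is $R$.

Call $\phi$ \emph{admissible} if its values lie all in $[0,1]$ or all in $[1,\ell]$, and $\int|1-\phi|\le\ell^5$. For a function on $L_J$ we also require that $\{\phi\ne1\}$ lie in a region of mass at most $d^2$.

\begin{lemma}\label{lem:first}
Whp, for every admissible $\phi$ and every region $V$ (or $V=R$, if $R$ is tested),
\[
\int_V\min\{Z_v(\phi),A\}\le(1+1/\ell)\mu(V)+\ell^{23}A .
\]
\end{lemma}

\begin{proof}
Let $\lambda=\log\max\{\phi,\ell^{-8}\}$. Then $\int(e^\lambda-\phi)\le2\ell^{-3}$ and $\int|\lambda|\le9\Lambda\ell^5$. Round each value of $\lambda$, independently and without bias, to an adjacent multiple of $\ell^{-13}$. Call the result $\tilde\lambda$. At each vertex,
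\[
\Prob[\tilde\lambda\ne0]\le\ell^{13}|\lambda|,\qquad\Var\tilde\lambda\le\ell^{-13}|\lambda|,\qquad\E e^{\tilde\lambda}-e^\lambda\le\ell^{-12}|\lambda| .
\]
Call the rounding \emph{good} if its support has mass at most $\ell^{19}$ and $\int(e^{\tilde\lambda}-\phi)\le\ell^{-2}$. By Chebyshev's inequality it is good with probability $1-o(1)$, uniformly in $\phi$.

Over all admissible $\phi$, there are at most $\exp(3\ell^{20}\nu)$ good roundings. For a fixed one and $t=\ell^{-2}$, the expectation of $\exp(t\min\{Z_v(e^{\tilde\lambda})/A,1\})$ over the graph is at most $\exp((e^t-1)/A)$. By Markov's inequality and a union bound, whp all good roundings and all $V$ satisfy
\begin{equation}\label{eq:net}
\int_V\min\{Z_v(e^{\tilde\lambda}),A\}\le(1+\ell^{-2})\mu(V)+4\ell^{22}A .
\end{equation}

Fix such a graph, a function $\phi$ and a vertex $v$, and let $\sigma=\sum_{v'\sim v}|\lambda(v')|$. There are three cases.
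\begin{itemize}
\item If $\sigma\le\ell^6$, then $\sum_{v'\sim v}(\tilde\lambda-\lambda)(v')\ge-\ell^{-2}$ with probability at least $1-\ell^{-3}$.
\item If $\sigma>\ell^6$ and $\lambda\le0$, then $Z_v(\phi)\le\exp(\ell^5-\ell^6)\le\ell^{-2}$.
\item If $\sigma>\ell^6$ and $\lambda\ge0$, then $\sum_{v'\sim v}\tilde\lambda(v')\ge\ell^6/2$ with probability at least $1-\ell^{-3}$. For a good rounding this gives $Z_v(e^{\tilde\lambda})\ge A$.
\end{itemize}
So with probability at least $1-2\ell^{-3}$, the rounding is good and
\[
\min\{Z_v(e^{\tilde\lambda}),A\}\ge e^{-2/\ell^2}\min\{Z_v(\phi),A\}-\ell^{-2}.
\]
Averaging \eqref{eq:net} over good roundings proves the lemma.
\end{proof}

The second property concerns sets with short descriptions. Let $T=\lceil2\ell^{30}\rceil$. A \emph{history} is an increasing sequence $P_0\subseteq\dots\subseteq P_t$ of vertex sets with $t\le T$. Fix two \emph{decoders} before the graph is sampled. Each receives a history and a positive integer $i\le\exp(\ell^5\nu)$.
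\begin{itemize}
\item The first also sees the graph induced on $P_t$, and returns a subset of $P_t\cap L_J$.
\item The second also sees all edges at $P_t\cap L_J$, and returns a subset of $R$.
\end{itemize}
We say that the returned set $U$ has \emph{cost} at most $h=\nu^{-1}\log i$ at time $t$. The tested side is the side opposite to $U$. In both cases, the decoder sees no edge at a tested vertex outside $P_t$.

A \emph{test} is a returned set $U$ with $\mu(U)\le\ell^4$, together with a number $\beta\in\{0,\sqrt\ell,e^{-w(\mu(U)/\ell)}\}$. The last value is allowed only if $\mu(U)>\ell$. Let $\phi$ equal $\beta$ on $U$ and $1$ elsewhere, so that
\[
Z_v(\phi)=\beta^{\deg_U(v)}e^{(1-\beta)\mu(U)}\qquad(0^0=1).
\]
Let $\cQ$ be a partition of $P_t\cap L_J$ for the first decoder, or of $R$ for the second. Obtain $\bar\phi$ by averaging $\phi$ over each part. The \emph{exceptional set} of the test is $E=\{v:Z_v(\bar\phi)\ge A\}$.

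\begin{lemma}\label{lem:regular}
There is $K=K(d,J)$ such that whp the following holds. For each history and each decoder there is a partition $\cQ$ with at most $2^K$ parts such that
\begin{equation}\label{eq:regular}
\int_{V\setminus(P_t\cup E)}\log\big(1+\alpha Z_v(\phi)\big)\le\alpha\int_{V\setminus(P_t\cup E)}Z_v(\bar\phi)+h+1
\end{equation}
for every test of cost at most $h$, every instance $V$ (or $V=R$), and both $\alpha\in\{e^{-\ell'},\ell^{-1/2}e^{-\mu(U)}\}$. For the first decoder, $\cQ$ and the exceptional set of each test are determined by the history and the edges at $P_t\cap L_J$.
\end{lemma}

\begin{proof}
We refine repeatedly, as in the proof of a regularity lemma. Start from the trivial partition. While \eqref{eq:regular} fails, take the first violation in a fixed order and refine $\cQ$ by its set $U$. For the first decoder, this procedure reads only edges at $P_t\cap L_J$.

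Fix a history and condition on the edges seen by the decoder. Fix a sequence of $K$ choices $(i,\beta,\alpha,V)$. This fixes the sequence of tests and partitions. At a given step, condition on the number of neighbors that each tested vertex outside $P_t$ has in each part of the current $\cQ$. These numbers determine $E\setminus P_t$, the values $Z_v(\bar\phi)$, and whether the earlier steps were violations. Given them, the neighborhoods within the parts are independent uniform subsets of the given sizes.

By Maclaurin's inequality, the conditional mean of $Z_v(\phi)$ is at most $Z_v(\bar\phi)$. So $\prod_v(1+\alpha Z_v(\phi))$ has conditional mean at most $\exp(\alpha\sum_vZ_v(\bar\phi))$, where $v$ ranges over $V\setminus(P_t\cup E)$. By Markov's inequality the step is a violation with conditional probability at most $e^{-\nu}/i$. The sum of this bound over all $(i,\beta,\alpha,V)$ is $e^{-\nu+o(n)}$. The procedure therefore runs for $K$ steps with probability at most $e^{-K\nu/2}$. There are $\exp(O_{d,J}(n))$ histories, so a large constant $K$ suffices.
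\end{proof}

\subsection{Ordering a solution}

\begin{Proposition}\label{prop:order}
There is $\kappa>0$ such that whp the following holds. If $G_J$ contains a spread $(r,\kappa)$-tree, then there are an $r$-solution $I$ and sets $\varnothing=P_0\subseteq\dots\subseteq P_T$ with
\[
I\subseteq P_T,\qquad\mu(P_T)\le\ell^{29},\qquad\mu(P_t\setminus P_{t-1})\le1/\ell,
\]
such that every test of cost at most $h$ at any time $t$ satisfies:
\begin{enumerate}
\item $\mu\big((I\cap E)\setminus P_t\big)\le1/\ell$;
\item $\int_{B\setminus E}(\log Z_v(\phi)-\ell')\le h+2$ for every $B\subseteq I\setminus P_t$ on the tested side;
\item if $U\subseteq L_J$ and $\beta=0$, then
$\mu\big(R\setminus(N(U)\cup P_t\cup E)\big)\le(1+2\ell^{-1/2})de^{-\mu(U)}+2\sqrt\ell\,(h+1)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Assume the conclusions of Lemmas~\ref{lem:first} and~\ref{lem:regular}. Assume also that the vertices of degree above $D_0$ have mass at most $\ell^{-2}$, which holds whp for a large constant $D_0=D_0(d,J)$. Assign to each leaf an instance containing the left part of its solution. Let $q_u(v)$ be the probability, given the node $u$, that $v\in L_J$ lies in this instance. Then $q_u\ge p_u$ on $L_J$, $\int q_u=d$, and the level sets of $q_u$ are regions.

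Put $\tau=\ell^{-26}$ and run the random walk down the tree. At each node $u$, append to a list all unlisted vertices with $p_u(v)\ge\tau$, those of $R$ first. Let $P_t$ consist of the first $t\lfloor\nu/\ell\rfloor$ vertices of the final list, or the whole list if it is shorter. The final list contains $I$. By Doob's maximal inequality its expected mass is at most $\ell^2/\tau$. The same inequality for $q_u$ shows that the smallest region containing its left part has expected mass at most $d/\tau$. So with probability at least $3/4$, these two masses are at most $\ell^{29}$ and $d^2$. In that case $P_T$ is the whole list, and $\bar\phi$ is admissible for every test.

Let $u(t)$ be the node at which the list first has $t\lfloor\nu/\ell\rfloor$ vertices, or the leaf if there is none. This is a stopping time, and it determines the history up to time $t$. For each decoder, classify the tested vertices outside $P_t$ of degree at most $D_0$ by their degrees into the parts of $\cQ$. There are $O_{d,J}(1)$ classes $C$. If $\kappa$ is small enough, then condition 2 of Definition~\ref{def:tree} and Chebyshev's inequality show that, with probability at least $3/4$,
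\begin{equation}\label{eq:conc}
\sum_C\Big|\int_C(\1_I-p_{u(t)})\Big|\le\ell^{-2}\qquad\text{for all $t\le T$ and both decoders.}
\end{equation}
Fix a walk for which both events hold, and a test at time $t$. Write $u=u(t)$.

Apart from high-degree vertices, $E\setminus P_t$ is a union of classes. By \eqref{eq:conc},
\[
\mu\big((I\cap E)\setminus P_t\big)\le2\ell^{-2}+\mu\{v\in E\setminus P_t:p_u(v)>2\tau\}+\int_E\min\{p_u,2\tau\}.
\]
We claim that the middle term is at most $r^2/\tau^2=\ell^{-2}$. If $u$ is not the root, this holds because every vertex outside $P_t$ had value below $\tau$ at the parent of $u$. If $u$ is the root and $L_J$ is tested, it holds because the tree is spread. Suppose $u$ is the root and $R$ is tested. Then either $P_t$ contains every vertex of $R$ with $p_u\ge\tau$, or $P_t\cap L_J=\varnothing$. In the latter case $U$ and $E$ are empty. This proves the claim.

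For the last term we use Lemma~\ref{lem:first}. If $R$ is tested, it gives $\mu(E)\le2\ell^{24}$, so the term is at most $4\ell^{-2}$. If $L_J$ is tested, the term is at most
\[
\int_0^{2\tau}\mu(E\cap\{q_u>s\})\,ds\le\int_0^{2\tau}\Big(\frac{2\mu\{q_u>s\}}{A}+\ell^{23}\Big)ds\le\frac{2d}A+2\tau\ell^{23}\le4\ell^{-2}.
\]
This proves part 1.

By Lemma~\ref{lem:first}, the integral on the right of \eqref{eq:regular} is at most $2d\ell^{25}$ when $L_J$ is tested, and at most $(1+2/\ell)d$ when $R$ is tested. Taking $\alpha=e^{-\ell'}$ gives part 2. For part 3 take the other value of $\alpha$, for which the left integrand is $\log(1+\ell^{-1/2})$ at each non-neighbor of $U$.
\end{proof}

\subsection{The balanced case}

From now on, suppose that $I=X\cup Y$ and $(P_t)$ are as in Proposition~\ref{prop:order}. Write $X_t=X\cap P_t$ and $Y_t=Y\cap P_t$. It remains to derive a contradiction.

Only finitely many forms of description occur below, and we fix the decoders to implement them. Naming the form and a bounded number of times, indices and cardinalities costs $o(1)$. Naming a subset of mass $b$ in an already described set of mass $u$ costs at most $\min\{u,\,b\log(eu/b)\}+o(1)$. In particular, a subset of one side of $P_t$ of mass at most $3\Lambda^2$ costs at most $90\Lambda^3$. Descriptions remain valid at later times. The second decoder can simulate the first and, by Lemma~\ref{lem:regular}, compute its exceptional sets.

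A \emph{batch of size $b$} starting at time $s$ is the set $X_{s'}\setminus X_s$, where $s'$ is the first time at which this set has mass at least $b+1/\ell$. Its mass is at most $b+2/\ell$. Suppose that $W\subseteq R$ has mass at most $\ell^4$, has cost at most $h$ at time $s$, and has no neighbor in the batch. Parts 1 and 2 of Proposition~\ref{prop:order} with $\beta=0$ give
\begin{equation}\label{eq:hard}
b\,(\mu(W)-\ell')\le h+2 .
\end{equation}
The same holds with the two sides exchanged.

\begin{lemma}\label{lem:cover}
There is an absolute constant $C_0$ such that the following holds with $g=\frac12\Lambda^2-\Lambda\log\Lambda+C_0\Lambda$. Let $t\le t'$.
\begin{enumerate}
\item If $\mu(X_{t'}\setminus X_t)\ge g$, then $Y_t$ lies in a set of mass at most $\ell+O(\Lambda^2)$ that has cost $O(\Lambda^3)$ at time $t'$.
\item If $\mu(X_{t'}\setminus X_t)\ge2\Lambda^2$, the same holds with mass at most $\ell+O(\Lambda)$.
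\end{enumerate}
Both statements also hold with $X$ and $Y$ exchanged.
\end{lemma}

\begin{proof}
For $s\ge t$ let $U_s=(P_t\cap R)\setminus N(X_s\setminus X_t)$. This set contains $Y_t$. While $\mu(X_s\setminus X_t)\le3\Lambda^2$, it has cost at most $90\Lambda^3$ at time $s$. Its description uses only the graph induced on $P_s$, so the proof is symmetric in the two sides. We take consecutive batches, in three phases.

\emph{Phase 1: $\mu(U_s)>4\ell$.} Cut $U_s$, in a fixed vertex order, into pieces of mass between $4\ell$ and $9\ell$. Take a batch of size $10$. If at least half of a piece of mass $u$ had no neighbor in the batch, \eqref{eq:hard} would give $10(u/2-\ell')\le u+O(\Lambda^3)$, which is false. So each batch halves $U_s$. Since $\mu(P_t)\le\ell^{29}$, this phase uses mass $O(\Lambda)$.

\emph{Phase 2: $\mu(U_s)=\ell+\Delta$ with $10^6\Lambda^2<\Delta\le3\ell$.} Put $\sigma=\log(4e\ell/\Delta)$, and take a batch of size
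\[
b=b(\sigma)=1+\Lambda^2/\sqrt\Delta\le\Lambda/500 .
\]
Suppose it removes mass $\theta\Delta$ from $U_s$ and is not the last batch of the phase, so that $\theta<1$. Describe the surviving set by naming the removed part. Then \eqref{eq:hard}, divided by $\Delta$, gives
\[
b\Big(1-\theta-\frac{26\Lambda}{\Delta}\Big)\le\frac{100\Lambda^3}{\Delta}+\theta\Big(\sigma+\log\frac1\theta\Big).
\]
We have $\theta\log(1/\theta)\le\theta\log\Lambda+1/\Lambda$, $\Lambda^3/\Delta\le b^2/\Lambda$ and $26\Lambda/\Delta\le b/\Lambda$. Hence
\[
b\,(1-102\,b/\Lambda)\le\theta(\sigma+\log\Lambda+b).
\]
Since $\sigma\le\Lambda$, it follows that $b\le\theta(\sigma+\log\Lambda+C'b)$ for an absolute constant $C'$. The batch increases $\sigma$ by at least $\theta$, and $b(\sigma)$ is increasing. The phase ends when $\sigma$ reaches $\sigma_*=\Lambda-2\log\Lambda+O(1)$. The sizes of its batches therefore sum to at most
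\[
\Lambda+\int_0^{\sigma_*}\big(\sigma+\log\Lambda+C'b(\sigma)\big)\,d\sigma=\tfrac12\Lambda^2-\Lambda\log\Lambda+O(\Lambda).
\]
These bounds apply to every initial run of batches. So for large $C_0$, both phases finish before mass $g$ is used, which proves part 1.

\emph{Phase 3.} Now $\mu(U_s)\le\ell+O(\Lambda^2)$. Take one batch of size $\Lambda^2$. If the surviving set has mass at least $\ell$, its cost is $O(\Lambda^3)$, and \eqref{eq:hard} bounds its mass by $\ell'+O(\Lambda)$. This proves part 2.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:forbidden} for $\gamma=1/2$]
Let $x=y=\ell+g+2C_1\Lambda$ for a large constant $C_1$. The implied constants below do not depend on $C_1$. Let $t_1$ be the first time at which $X\setminus X_{t_1}$ and $Y\setminus Y_{t_1}$ both have mass at most $C_1\Lambda$. One of them has mass at least $C_1\Lambda-1/\ell$. By symmetry, suppose it is the first.

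Let $t_0$ be the last time with $\mu(X_{t_1}\setminus X_{t_0})\ge g$. Then $\mu(X_{t_0})\ge\ell+C_1\Lambda-1$. For large $C_1$, part 2 of Lemma~\ref{lem:cover} with the sides exchanged forces $\mu(Y\setminus Y_{t_0})<2\Lambda^2$.

Thus $Y_{t_1}$ is obtained from the set in part 1 of that lemma, for the times $t_0\le t_1$, by deleting and adding mass $O(\Lambda^2)$ within $P_{t_1}$. So $Y_{t_1}$ has cost $O(\Lambda^3)$ at time $t_1$. It has no neighbor in $X$, and its mass is at least $\ell'+\Lambda^2/3$. A batch of size $C_1\Lambda-1$ starting at $t_1$ now gives $(C_1\Lambda-1)\Lambda^2/3=O(\Lambda^3)$ in \eqref{eq:hard}. This is false for large $C_1$.
\end{proof}

\subsection{The unbalanced case}

Now $\rho>1$ is fixed, $x=x_\gamma+C/\Lambda$ and $y=\rho x$. We take $d$ so large that $C/\Lambda\le1$, so implied constants do not depend on $C$. Write $\Psi=\Psi_\ell$.

We need one more property of the graph. Whp, every set $X'$ that lies in an instance and has mass at most $\ell-3\Lambda$ satisfies
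\begin{equation}\label{eq:static}
\mu(R\setminus N(X'))\le(1+\ell^{-1/3})\,de^{-\mu(X')}.
\end{equation}
Indeed, there are at most $\exp(2\ell^2\nu)$ such sets, and by the Chernoff bound each fails with probability at most $\exp(-\ell^{7/3}\nu/3)$.

The next lemma finds a time at which the solution is no better than the greedy trajectory. The one after it shows that the solution cannot gain on that trajectory later.

\begin{lemma}\label{lem:start}
There are a time $t$ and a set $U\subseteq R$ of cost $O(\Lambda^3)$ at time $t$ such that
\[
\mu(X\setminus X_t)=O(\Lambda),\quad\mu(Y\setminus U)\le1/\ell,\quad\mu(U)\le3\ell^3,\quad\mu(X_t)\le\Psi(\mu(U))+\ell^{-1/3}.
\]
\end{lemma}

\begin{proof}
Let $t_0$ be the last time with $\mu(X\setminus X_{t_0})\ge3\Lambda^2$. By Lemma~\ref{lem:cover}, $\mu(Y_{t_0})\le\ell+O(\Lambda)$. As $\rho>1$, there is a first time $t_1$ with $\mu(Y_{t_1}\setminus Y_{t_0})\ge2\Lambda^2$. By Lemma~\ref{lem:cover} with the sides exchanged, $X_{t_0}$ lies in a set of mass at most $\ell+O(\Lambda)$ and cost $O(\Lambda^3)$ at time $t_1$. Since $\mu(X_{t_0})\ge\ell-O(\Lambda^2)$, it follows that $X_t$ has cost $O(\Lambda^3)$ at every time $t\ge t_1$.

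Suppose first that $\mu(X_{t_1})\le\ell-3\Lambda$. Let $t$ be the last time with $\mu(X_t)\le\ell-3\Lambda$, and let $U=R\setminus N(X_t)$. Its mass is bounded by \eqref{eq:static}.

Otherwise let $t=t_1$. Now $\mu(X_t\setminus X_{t_0})\ge2\Lambda^2$, so $Y_{t_0}$ lies in a set $U'$ of mass at most $\ell+O(\Lambda)$ and cost $O(\Lambda^3)$ at time $t$. Let $E$ be the exceptional set of the test $(X_t,0)$, and put
\[
U=U'\cup(Y_t\setminus Y_{t_0})\cup\big(R\setminus(N(X_t)\cup P_t\cup E)\big).
\]
This set has cost $O(\Lambda^3)$, and $Y\setminus U\subseteq(I\cap E)\setminus P_t$. Part 3 of Proposition~\ref{prop:order} bounds the mass of its last piece, and $de^{-\mu(X_t)}\ge de^{-x}=\Omega(\ell)$.

In both cases $\mu(U)\le\ell+(1+\ell^{-1/3})de^{-\mu(X_t)}\le3\ell^3$. Hence $\mu(X_t)\le\log\frac{d}{\mu(U)-\ell}+\ell^{-1/3}$, and part 2 of Lemma~\ref{lem:curve} finishes the proof.
\end{proof}

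\begin{lemma}\label{lem:step}
Let $U\subseteq R$ have cost $O(\Lambda^3)$ at time $s$ and mass $u\in[y-1,3\ell^3]$. Let $B\subseteq X\setminus X_s$ have mass $b\in[\ell^{-1/2},2\ell^{-1/2}]$. Then
\[
\mu(U\cap N(B))\ge b\,k_\ell(u)\Big(1-O\Big(\ell^{-1/5}+\frac{\ell}{\Lambda u}\Big)\Big).
\]
\end{lemma}

\begin{proof}
Let $w=w(u/\ell)$ and $k=k_\ell(u)$. Then $k=\Theta(u)$, and $wk=\Omega(\ell)$ by Lemma~\ref{lem:curve}. For the test $(U,e^{-w})$ we have
\[
\log Z_v(\phi)=\ell+w\,(k-\deg_U(v)).
\]
This exceeds $\ell'$ by $\Omega(\ell^{3/4})$ whenever $\deg_U(v)<k'=\lfloor(1-\ell^{-1/4})k\rfloor$. By Proposition~\ref{prop:order}, such vertices of $B$ have mass at most $O(\Lambda^3\ell^{-3/4})+1/\ell\le b\ell^{-1/5}$. At every other vertex of $B$, mark exactly $k'$ edges to $U$. At least $(1-2\ell^{-1/5})bk\nu$ edges are marked.

It remains to show that few marked edges share an endpoint in $U$. Let $W\subseteq U$ consist of the vertices with at least two marked edges, and let $z\nu$ be the number of marked edges at $W$. Then $\mu(W)\le z/2$. Apply Proposition~\ref{prop:order} to the test $(W,\sqrt\ell)$. The exceptional vertices of $B$ carry at most $k\nu/\ell$ marked edges, so
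\[
\frac\Lambda2\Big(z-\frac k\ell\Big)-b\sqrt\ell\,\mu(W)-b\ell'\le O(\Lambda^3)+\mu(W)\log\frac{eu}{\mu(W)} .
\]
The last term is at most $\mu(W)(1+\frac34\Lambda)+u\ell^{-3/4}$. Using $b\sqrt\ell\le2$ and $\mu(W)\le z/2$, we obtain
\[
\Big(\frac\Lambda8-\frac32\Big)z=O(b\ell+u\ell^{-3/4}),\qquad\text{and so}\qquad\frac z{bk}=O\Big(\frac{\ell}{\Lambda u}+\ell^{-1/4}\Big).
\]
The marked edges not at $W$ have distinct endpoints in $U\cap N(B)$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:forbidden} for $\gamma<1/2$]
Take $t$ and $U$ from Lemma~\ref{lem:start}. Divide $X\setminus X_t$ into consecutive batches of size $\ell^{-1/2}$ and a remainder of mass at most $2\ell^{-1/2}$. At each time $s\ge t$, the set $U\setminus N(X_s\setminus X_t)$ has cost $O(\Lambda^3)$. It contains $Y\cap U$, so its mass is at least $y-1$.

Suppose a batch of mass $b$ reduces the mass of this set from $u$ to $u'$. Since $k_\ell$ is increasing, Lemma~\ref{lem:step} gives
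\[
b\le\int_{u'}^{u}\Big(1+O\Big(\ell^{-1/5}+\frac{\ell}{\Lambda z}\Big)\Big)\frac{dz}{k_\ell(z)} .
\]
Sum over the batches. As $k_\ell(z)=\Theta(z)$ on $[y-1,3\ell^3]$, the error terms total $O(1/\Lambda)$. Therefore
\[
\mu(X\setminus X_t)\le\Psi(y-1)-\Psi(\mu(U))+O(1/\Lambda).
\]
Adding the bound on $\mu(X_t)$ from Lemma~\ref{lem:start}, and using $y=\rho\ell+O(\Lambda)$, we get
\[
x-r\le\mu(X)\le\Psi(y-1)+O(1/\Lambda)=x_\gamma+O(1/\Lambda).
\]
For large $C$ this contradicts $x=x_\gamma+C/\Lambda$.
\end{proof}

\end{document}
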